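\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremMain}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\es}{\emptyset}

\title{\bf A short proof for generalized Gray codes with prescribed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Gregor and Koubek proved that any $k<n$ disjoint pairs of vertices at odd distance in the $n$-dimensional hypercube can be joined by $k$ paths that partition its vertex set, apart from one configuration with $n=k+1=4$. Their induction carries a stronger statement about $n$ pairs and starts from a computer search. We give a shorter proof, without a computer, in which the induction hypothesis is the theorem itself. The main step is a counting argument that partitions the hypercube into subcubes, each of which meets fewer pairs than its dimension.
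\end{abstract}

\section{Introduction}

Gray codes are the Hamiltonian paths of the hypercube $Q_n$. Havel \cite{H} showed that any two vertices at odd distance are the ends of such a path. More generally, a family of $k$ disjoint pairs of vertices is \emph{connectable} if $Q_n$ can be partitioned into $k$ paths, one joining each pair. For pairs at odd distance, connectability was proved for $k=2$ by Dvo\v{r}\'ak \cite{D}, for $k\le(n-1)/3$ by Caha and Koubek \cite{CK}, and for $k\le(n-1)/2$ by Gregor and Dvo\v{r}\'ak \cite{GD}. Casta\~neda, Gotchev and their coauthors \cite{CG,CGGL} treated small numbers of paths with ends of arbitrary parities.

For $n>2$ one cannot allow $k=n$, since ends of different paths may then occupy all neighbors of a vertex \cite{DGK05}. The optimal result is due to Dvo\v{r}\'ak, Gregor and Koubek \cite{DGK}. Following their notation, we call three antipodal pairs of a $3$-dimensional subcube a \emph{copy of $C_2$}.

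\begin{theoremMain}[\cite{DGK}]
Let $1\le k<n$, and let $A$ consist of $k$ disjoint pairs of vertices of $Q_n$, each at odd distance. Then $A$ is connectable, unless $n=4$ and $A$ is a copy of $C_2$, in which case it is not.
\end{theoremMain}

The proof in \cite{DGK} cuts $Q_n$ into two halves. One half may meet all $n-1$ pairs, so the induction must also cover certain families of $n$ pairs in $Q_n$. Much of the work goes into preserving the side conditions on these families. The base case $n\le5$ is checked by computer, and a companion preprint \cite{DK} is devoted to treating small dimensions by hand.

We allow more than two subcubes, and this makes the stronger statement unnecessary. Call a subcube light if it meets fewer pairs than its dimension. In the main case, a maximal light proper subcube through a suitable vertex extends to a partition of $Q_n$ into light subcubes, and the theorem applies in each of them.

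Two techniques come from earlier work. Joining solutions in subcubes by greedily chosen edges is standard; see \cite[Section~3]{DGK}. Cutting paths in one half and repairing them in the other is the surgery of \cite{CG} and \cite[Lemmas~4.1--4.3]{DGK}, which is applied to $Q_4$ in \cite{DK}. The only results we assume are those in Proposition~\ref{known}. They concern at most three paths, and \cite{DGK} assumes them too.

Section~\ref{sec:prelim} contains a gluing lemma and settles $n\le4$. Section~\ref{sec:step} gives the induction step when every coordinate is crossed by at least four pairs. Section~\ref{sec:special} treats a coordinate crossed by at most three pairs, and what remains of dimensions $5$ and $6$.

\section{Preliminaries}\label{sec:prelim}

The vertices of $Q_n$ are the subsets of $[n]=\{1,\dots,n\}$, and we write $124$ for $\{1,2,4\}$. A vertex is \emph{even} or \emph{odd} according to its size; in arguments symmetric in the two classes we exchange these names freely. Put $x(i)=1$ if $i\in x$ and $x(i)=0$ otherwise. We use the \emph{halves} and \emph{quadrants}
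\[
H_i^a=\{x: x(i)=a\},\qquad H_{ij}^{ab}=H_i^a\cap H_j^b\quad(i\ne j),
\]
and the subcubes $2^Z=\{x:x\subseteq Z\}$. Two configurations are \emph{isomorphic} if one is obtained from the other by permuting and complementing coordinates.

A \emph{pair-set} is a nonempty family of disjoint pairs of vertices, which are called its \emph{terminals}. The \emph{partner} of a terminal $u$ is denoted by $\bar u$. A pair is \emph{odd} if its terminals have different parities, and a pair-set is odd if all its pairs are. Auxiliary pair-sets may contain \emph{degenerate} pairs $\{u,u\}$, which are joined by one-vertex paths.

\begin{proposition}\label{known}\leavevmode
\begin{enumerate}[\upshape(1)]
\item {\rm\cite{H}, \cite[Lemma~3.3]{D}} Every odd pair-set with at most two pairs is connectable.
\item {\rm\cite[Corollary~4]{LW}} If $s\ne t$ both have parity opposite to $v$, then $Q_n-v$ has a Hamiltonian path from $s$ to $t$.
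\item {\rm\cite{LW}, \cite[Corollary~10]{CK}, \cite[Lemmas~3.6 and 3.11]{CG}, \cite{CGGL}} Let $n\ge4$. A pair-set consisting of a pair of even vertices, a pair of odd vertices and at most one odd pair is connectable, provided that not all its pairs are degenerate.
\end{enumerate}
\end{proposition}

We prove the Main Theorem by induction on $n$. By part (1) we may assume $k\ge3$. Suppose that $k<n-1$, so $n\ge5$. As $2^{n-1}>2k$, some edge $xy$ contains no terminal, and it suffices to solve the problem with one pair $\{s,t\}$ replaced by two odd pairs $\{s,x\}$ and $\{y,t\}$. Hence we assume from now on that
\begin{quote}
\emph{$n\ge4$, the Main Theorem holds in smaller dimensions, and $A$ is an odd pair-set of $n-1$ pairs in~$Q_n$.}
\end{quote}

Given a pair-set, the \emph{load} $\ell(H)$ of a subcube $H$ is the number of pairs with a terminal in $H$. The other pairs \emph{avoid} $H$. We call $H$ \emph{light} if $\ell(H)<\dim H$. Thus, for $A$, a subcube of codimension $r$ is light exactly when at least $r$ pairs avoid it. Put $\omega(H)=\ell(H)$ if $\dim H=4$, and $\omega(H)=\ell(H)-1$ otherwise.

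\begin{lemma}\label{glue}
Let the terminals of an odd pair-set lie in a union of disjoint light proper subcubes of $Q_n$. Suppose that each of these subcubes contains a terminal, and that none of dimension $4$ contains three pairs forming a copy of $C_2$. Suppose also that any two of them, $H$ and $G$, that meet a common pair are joined by at least $2(\omega(H)+\omega(G)+1)$ edges. Then the union can be partitioned into paths joining the pairs.
\end{lemma}

\begin{proof}
Take in turn each pair $\{s,t\}$ with $s\in H$ and $t\in G\ne H$. Replace it by odd pairs $\{s,x\}$ in $H$ and $\{y,t\}$ in $G$, where $xy$ is an edge containing no current terminal. This preserves all loads.

The edges between $H$ and $G$ form a matching, and half of them have the required parity. Every other pair meeting $H$ has at most one terminal of the parity of $x$ in $H$, so these terminals exclude at most $\ell(H)-1$ edges. If $\dim H=4$, we also exclude the at most one choice of $x$ that completes a copy of $C_2$ in $H$. The same count applies to $G$. At most $\omega(H)+\omega(G)$ edges are excluded, so a choice remains. When no such pair is left, apply the induction hypothesis in each subcube.
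\end{proof}

Call $A$ \emph{normal} if the two terminals of each pair are disjoint subsets of $[n]$.

\begin{corollary}\label{normal}
If $n\ne5$ or $A$ contains no copy of $C_2$, then $A$ is connectable or isomorphic to a normal pair-set.
\end{corollary}

\begin{proof}
If $H_i^0$ and $H_i^1$ each contain a whole pair, then both are light. They are joined by $2^{n-1}$ edges, and $\omega\le n-3$ for each of them ($\omega\le3$ if $n=5$), so Lemma~\ref{glue} applies. If there is no such $i$, complement coordinates so that no $H_i^1$ contains a whole pair.
\end{proof}

Let $A$ be normal. A pair \emph{crosses} $i$ if one of its terminals contains $i$; its other terminal is then an \emph{$i$-single}. Let $c_i$ be the number of pairs crossing $i$. Every pair meets $H_i^0$. A pair avoids $H_{ij}^{00}$ exactly when it \emph{separates} $i$ and $j$, that is, when one terminal contains $i$ and the other contains $j$.

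When $i$ is fixed, $x'$ denotes the neighbor of $x$ in direction $i$. We shall often partition $H_i^0$ into paths and continue from their loose ends $x$ along the edges $xx'$. It then remains to connect a \emph{residual} pair-set in $H_i^1$.

\begin{proposition}\label{four}
The Main Theorem holds for $n=4$.
\end{proposition}

\begin{proof}
Suppose that $C_2=\{\{1,23\},\{2,13\},\{3,12\}\}$ is connectable. The path from $i\in[3]$ enters $H_4^1$ at $\{i,4\}$, or through $\es$ at $\{4\}$. It leaves $H_4^1$ at $[4]\setminus\{i\}$, or at $1234$ towards $123$. The entry and the exit are at distance at least two. So the three paths use at least nine of the eight vertices of $H_4^1$, a contradiction.

Now let $A$ be normal and not a copy of $C_2$. We reduce to the pair-sets connected by the following paths.
\[
\begin{array}{llll}
\text{(a)}&(\es,1)&(2,23,123,13)&(3,34,4,14,134,1234,234,24,124,12)\\
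\text{(b)}&(2,23,3,13)&(12,124,24,4)&(\es,1,14,134,34,234,1234,123)\\
\text{(c)}&(3,13,1,14)&(\es,4,24,124)&(2,12,123,23,234,1234,134,34)\\
\text{(d)}&(3,\es,4,14)&(1,12,124,24)&(2,23,234,1234,123,13,134,34)\\
\text{(e)}&(23,2,24,4)&(\es,1,12,124)&(3,34,234,1234,123,13,134,14)\\
\text{(f)}&(23,234,24,4)&(\es,2,12,124)&(1,14,134,1234,123,13,3,34)
\end{array}
\]
Let $c_4$ be the least of the numbers $c_i$. If $c_4=0$, each pair is an edge or is antipodal in $H_4^0$. By normality an edge of $A$ contains $\es$, so exactly one pair is an edge. This is (a).

Let $c_4=1$, and let the $4$-single $u$ be even. Connect the other two pairs in $H_4^0$, and let $P$ be the path through $u$. If $P$ has an even vertex $y\ne u$ with $y'\ne\bar u$, write $P=(\dots,b,u,\dots,x,y,\dots)$ and delete the edges $bu$ and $xy$. The residual pairs $\{b',y'\}$ and $\{x',\bar u\}$ are odd, and we are done. Otherwise $P=(s,a,u,t)$ with $s'=\bar u$. If $st$ is an edge, replace $P$ by $(s,t)$ and $(u,a)$, which leaves the residual odd pair $\{a',\bar u\}$. If not, then $P=(\es,1,12,123)$ up to isomorphism. The other path must be $(2,23,3,13)$, and this is (b).

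Let $c_4\ge2$. Each pair fails to cross one or three coordinates, and each coordinate is crossed by all pairs but at most one. After renumbering, the $i$-th pair therefore consists of some $u_i\subseteq[3]\setminus\{i\}$ and its complement in $[4]\setminus\{i\}$. Complementing coordinate $4$ if necessary, we have $\sum|u_i|\le3$. As the terminals are distinct, the $u_i$ are distinct, and $u_i=\{j\}$ implies $u_j\ne\{i\}$. Up to a permutation of $[3]$, this leaves $(u_1,u_2,u_3)=(2,3,\es)$, $(2,3,1)$, $(23,3,\es)$ and $(23,1,\es)$. These are (c)--(f).
\end{proof}

\section{Induction step}\label{sec:step}

We begin with the observation that a subcube has room for one more path if only the starting vertices are prescribed.

\begin{lemma}\label{free}
Let $m\ge2$, and let $X$ be a set of vertices of $Q_m$ with $1\le|X|\le m$. Then $Q_m$ can be partitioned into $|X|$ paths of odd length, one starting at each vertex of $X$. If $m\ge3$, we may also forbid one given vertex as the end of the path from one given $u\in X$.
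\end{lemma}

\begin{proof}
For $|X|=1$ use Proposition~\ref{known}(1), and for $|X|=m=2$ use two parallel edges. Otherwise split $Q_m$ along a coordinate that is not constant on $X$ and apply induction to both halves.

This leaves the second claim for $m=3$. If the square containing $u$ contains no neighbor of $u$ from $X$, it has two partitions in which the path from $u$ ends differently. Such a split exists unless $X$ consists of $u$ and two of its neighbors, say $u=\es$ and $X=\{\es,1,2\}$. In that case use $(\es,3),(1,12,123,13),(2,23)$ or $(\es,3,13,123),(1,12),(2,23)$.
\end{proof}

The rest of this section works under the assumption
\begin{equation}\label{dense}
n\ge6,\qquad A\text{ is normal and not connectable},\qquad c_i\ge4\text{ for all }i.
\end{equation}
Let $K=\{i:c_i=n-1\}$. Complementing a coordinate of $K$ preserves \eqref{dense}. The next two lemmas remove all light quadrants through $\es$.

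\begin{lemma}\label{quadrant}
Assume \eqref{dense}, and let $i\notin K$ and $j\ne i$.
\begin{enumerate}[\upshape(1)]
\item $H_{ij}^{00}$ and $H_{ij}^{01}$ are not both light. In particular, all $i$-singles but at most one agree in coordinate $j$.
\item If also $j\notin K$, then $H_{ij}^{00}$ is not light; that is, at most one pair separates $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $H_i^1$, $H_{ij}^{00}$ and $H_{ij}^{01}$ are all light. Each contains a terminal, since $c_i>0$ and $\ell(H_i^0)=n-1$. Each has $\omega\le n-3$, and any two are joined by $2^{n-2}\ge2(2n-5)$ edges. If $n=6$, at most one pair lies in $H_i^0$. So $A$ is connectable by Lemma~\ref{glue}, contrary to \eqref{dense}.

(2) Suppose that $H_{ij}^{00}$ is light. By (1), $H_{ij}^{01}$ and $H_{ij}^{10}$ have load at least $n-2$. As $c_i,c_j\le n-2$, each of them contains exactly $n-2$ terminals, from different pairs. Moreover $H_{ij}^{11}$ contains no terminal, $H_{ij}^{00}$ contains two, and exactly one pair avoids $H_i^1$.

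Apply Lemma~\ref{free} to the terminals in $H_{ij}^{01}$. Prolong each path by one edge: into $H_{ij}^{11}$ if the partner of its starting vertex lies in $H_i^1$, and into $H_{ij}^{00}$ otherwise. At most one path enters $H_{ij}^{00}$. It misses its partner by parity, and the second claim of Lemma~\ref{free} lets it miss the other terminal there. We are left with an odd pair-set in $H_i^1\cup H_{ij}^{00}$, with loads $n-2$ and at most $2$. Since $2^{n-2}\ge2n$, Lemma~\ref{glue} again shows that $A$ is connectable.
\end{proof}

\begin{lemma}\label{origin}
Assume \eqref{dense} and $n\ge7$. After complementing suitable coordinates of $K$, no quadrant containing $\es$ is light.
\end{lemma}

\begin{proof}
If $e\in K$ and $e,i,j$ are distinct, then the quadrants
\begin{equation}\label{twist}
H_{ej}^{00},\quad H_{ej}^{01},\quad H_{ei}^{10},\quad H_{ei}^{11}
\end{equation}
partition $Q_n$ and are not all light. Otherwise each would contain a terminal, since both halves $H_e^a$ have load $n-1$. Each of the first two is joined to each of the last two by $2^{n-3}\ge2(2n-7)$ edges, so Lemma~\ref{glue} would apply.

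Suppose first that $K=[n]$, so that all pairs are antipodal. Call two coordinates \emph{independent} if they agree on at least two pairs and differ on at least two pairs. Their four quadrants are then light, so no coordinate is independent of two others. Fix $e$, and let $U$ be the set of the $n-1$ terminals in $H_e^0$. A coordinate not independent of $e$ is constant on $U$ or distinguishes one element of $U$ from all the others. The elements never distinguished in this way agree in all coordinates but at most one, so there are at most two of them. Hence some three coordinates distinguish three different elements. These coordinates are pairwise independent, a contradiction.

So we can fix $i\notin K$. By Lemma~\ref{quadrant}(1), we may complement coordinates of $K$ so that each lies in at most one $i$-single. By Lemma~\ref{quadrant}(2), every other coordinate also lies in at most one $i$-single.

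Suppose that $H_{ej}^{00}$ is light. By Lemma~\ref{quadrant}(2) we may assume $e\in K$. Then $j\ne i$, as at most one pair separates $e$ and $i$. Each half $H_e^a$ contains exactly one terminal of every pair. At least $c_i-2\ge2$ of the $i$-singles lie in $H_{ej}^{00}$, so $H_{ej}^{01}$ is light. At least $c_i-1$ of their partners lie in $H_{ei}^{11}$, so $H_{ei}^{10}$ is light. Thus the last quadrant $H_{ei}^{11}$ of \eqref{twist} is not light. As $c_i\le n-2$, it contains exactly $n-2$ terminals, $H_{ei}^{01}$ contains none, and $H_{ei}^{10}$ contains one.

Coordinate $j$ now splits $H_{ei}^{00}$ into two cubes of dimension $n-3$, each with between $2$ and $n-3$ terminals. Apply Lemma~\ref{free} to both. Prolong each path by one edge into $H_i^1$ or $H_{ei}^{10}$, whichever contains the partner of its starting vertex. No terminal is hit. This leaves $n-2$ odd pairs in $H_i^1$ and one in $H_{ei}^{10}$. So $A$ is connectable by induction, a contradiction.
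\end{proof}

Nevertheless, some smaller subcube through $\es$ is light.

\begin{lemma}\label{exists}
Assume \eqref{dense}. Then $2^Z$ is light for some $Z\subsetneq[n]$.
\end{lemma}

\begin{proof}
There are only $n-1$ odd terminals, so some $\{g\}$ is not a terminal. If $\es$ is not a terminal either, take $Z=\{g\}$.

Let $\es$ be a terminal. Let $X$ be the set of those $g$ for which $\{g\}$ is a terminal with a nonempty partner $T_g$; by parity, $|T_g|\ge2$. Put $Y=[n]\setminus X$. Besides these $|X|$ pairs and the pair containing $\es$, there are $|Y|-2$ pairs. Call their terminals \emph{large}; each has at least two elements.

For a two-element set $W\subseteq Y$, form $Z_W$ from $W$ by repeatedly adding any $g\in X$ whose set $T_g$ is already included, for as long as possible. If $W\ne V$, then $Z_W\cap Z_V=W\cap V$. Indeed, the first element $g$ added to $Z_W$ that also lies in $Z_V$ would satisfy $T_g\subseteq W\cap V$, although $|W\cap V|\le1$. So every large terminal is contained in at most one $Z_W$. Since $\binom{|Y|}2>2(|Y|-2)$, some $Z=Z_W$ contains no large terminal.

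Only the pair containing $\es$ and the pairs $\{\{g\},T_g\}$ with $g\in Z\setminus W$ meet $2^Z$, so $\ell(2^Z)=|Z|-1$. If $Z=[n]$, there is no large terminal, and the last element $g$ added lies in no $T_h$. Then $c_g\le2$, contrary to \eqref{dense}.
\end{proof}

We come to the counting argument.

\begin{proposition}\label{step}
If $n\ge7$, $A$ is normal and $c_i\ge4$ for all $i$, then $A$ is connectable.
\end{proposition}

\begin{proof}
Suppose not, and complement coordinates as in Lemma~\ref{origin}. By Lemma~\ref{exists} we can choose a maximal $Z\subsetneq[n]$ with $2^Z$ light. Write $m=|Z|$ and $r=n-m$, and number the coordinates so that $[n]\setminus Z=[r]$. No half or quadrant through $\es$ is light, so $r\ge3$.

Let $r+\sigma$ pairs avoid $2^Z$, where $\sigma\ge0$, and call their terminals \emph{outer}. For $g\in[r]$, maximality shows that at most $r-2$ pairs avoid $2^{Z\cup\{g\}}$. So at least $\sigma+2$ outer terminals meet $[r]$ in exactly $\{g\}$. Summing over $g$ gives
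\[
r(\sigma+2)\le2(r+\sigma).
\]
As $r\ge3$, we get $\sigma=0$, with equality throughout. Thus every outer terminal contains exactly one element of $[r]$, and every element of $[r]$ lies in exactly two outer terminals.

The remaining $m-1$ pairs have at most one terminal each outside $2^Z$. Call these terminals \emph{extra}. Every $g\in[r]$ lies in $c_g-2\ge2$ extra terminals, so $m\ge3$. Suppose that $m=3$. Then there are two extra terminals, both containing $[r]$, and one of their partners contains some $z\in Z$. As $c_z\ge4$, some outer terminal also contains $z$, and its partner contains some $g\in[r]$. So two pairs separate $z$ and $g$, contrary to Lemma~\ref{origin}. Hence $m\ge4$.

For $g\in[r]$ let $G_g$ be the subcube of the vertices with least element $g$, and put $G_{r+1}=2^Z$. These subcubes partition $Q_n$ and have dimension at least $m$. Every vertex of a later one has a neighbor in each earlier one, so any two are joined by at least $2^m$ edges. Each of $G_1,\dots,G_r$ contains two outer terminals, and $G_1$ contains at least two of the at most $m-1$ extra terminals. Therefore
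\[
1\le\ell(G_1)\le m+1<n-1=\dim G_1,\qquad 1\le\ell(G_g)\le m-1\quad(2\le g\le r+1).
\]
So all the subcubes are light, and any two have $\omega(G_g)+\omega(G_h)\le2m-1$. Only $G_{r+1}$ can contain whole pairs, and it contains at most $m-3$ of them. Since $2^m\ge4m$, Lemma~\ref{glue} shows that $A$ is connectable.
\end{proof}

\section{Special cases}\label{sec:special}

We first prevent the exception in dimension $4$ from affecting dimension $5$. Note that the paths
\begin{equation}\label{almost}
(1,\es,4,14,124,1234,123,23),\qquad(2,24,234,34,134,13)
\end{equation}
join two pairs of $C_2$ and cover all of $Q_4$ except the third pair $\{3,12\}$.

\begin{lemma}\label{copy}
If $n=5$ and $A$ contains a copy of $C_2$, then $A$ is connectable.
\end{lemma}

\begin{proof}
Let $A=\{\{1,23\},\{2,13\},\{3,12\},\{s,t\}\}$. If $s,t\subseteq[3]$, move two pairs along direction $4$ into $H_{45}^{10}$ and the other two along direction $5$ into $H_5^1$, and use Proposition~\ref{known}(1). Otherwise we may assume $5\in t$. If also $5\in s$, then some pair of $C_2$, say $\{3,12\}$, has no neighbor in $\{s,t\}$. Use \eqref{almost}, and connect $\{35,125\}$ and $\{s,t\}$ in $H_5^1$.

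Let $5\notin s$. Complementing all of the coordinates $1,2,3$ preserves $C_2$, and so does permuting them. So we may assume that $s$ is even and $t\ne135$. If $s=\es$, take a path $(1,14,\dots,234,23)$ through all of $H_{45}^{10}$. Otherwise $s\in H_{45}^{10}$, and Proposition~\ref{known}(2) gives a path $(1,\es,4,\dots,234,23)$ through all of $H_{45}^{10}-s$. The rest of $H_5^0$ consists of $s$, $2$, $13$, $3$ and the edge $(12,123)$. The residual pairs are $\{35,1235\}$, $\{s\cup\{5\},t\}$ and $\{25,135\}$, and Proposition~\ref{known}(3) applies.
\end{proof}

\begin{lemma}\label{sparse}
Let $n\ge5$, and let $A$ be normal, with no copy of $C_2$ if $n=5$. Suppose that $c_i\le3$, and that either $c_i\le n-3$ or there are $i$-singles of both parities. Then $A$ is connectable.
\end{lemma}

\begin{proof}
Write $c=c_i$ and $H^a=H_i^a$, and call the $n-1-c$ pairs contained in $H^0$ \emph{inner}. In each case we connect $n-2$ odd pairs in $H^0$ by induction and then cut the paths.

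\medskip\noindent\emph{Case 1: $c=0$.}
Connect all pairs except one, $\{s,t\}$, in $H^0$. If $s$ and $t$ lie on the same path, cut out the subpath between them; this leaves one residual odd pair. Otherwise cut $s$ out from between its path neighbors $a,b$, and $t$ from between its path neighbors $y,z$. Proposition~\ref{known}(3) applies to the residual pairs $\{a',b'\}$, $\{y',z'\}$, $\{s',t'\}$.

\medskip\noindent\emph{Case 2: there are singles of both parities.}
Let $u$ be an even single and $v$ an odd one. If $c=3$, we may assume that the third single $w$ is even, and we choose an odd $x\in H^0$ such that neither $x$ nor $x'$ is a terminal. Let $B$ consist of the inner pairs, $\{u,v\}$ and, if $c=3$, $\{w,x\}$. At most $n-2$ of the $2^{n-2}$ odd vertices of $H^0$ are unavailable for $x$, so when $n=5$ and $c=3$ we can ensure that $B$ is not a copy of $C_2$.

If $c=2$, connect $B$ and cut the first edge $uz$ of the path from $u$ to $v$. (If $n=5$ and $B$ is a copy of $C_2$, use \eqref{almost} instead and put $z=v$.) The residual pairs are $\{u',\bar u\}$ and $\{z',\bar v\}$. If both are degenerate, also cut an edge on the path of an inner pair, which adds a residual odd pair. Proposition~\ref{known}(3) applies.

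Let $c=3$. Connect $B$, and suppose that the path from $u$ to $v$ has an even vertex $y$ with $y'\ne\bar w$. Cut the edge from $y$ to its successor $z$, and apply Proposition~\ref{known}(3) to $\{y',\bar u\}$, $\{z',\bar v\}$, $\{x',\bar w\}$. Such a vertex $y$ exists unless $uv$ is an edge and $u'=\bar w$.

As $u$ and $w$ can be exchanged, we may now assume that $uv$ and $vw$ are edges, $u'=\bar w$ and $w'=\bar u$. Of the $2(n-3)$ vertices of $H^0$ adjacent to exactly one of $u,w$, at most $n-3$ are unavailable for $x$. By symmetry we can thus choose $x$ adjacent to $u$ but not to $w$. Since $B$ contains an edge, it is connectable in $H^0$. Let $z$ follow $u$ on the path from $u$ to $v$, and let $y$ precede $x$ on the path from $w$ to $x$. Then $y\notin\{u,w\}$, so $y'$ is not a terminal. Delete the edges $uz$ and $yx$, add $ux$, and apply Proposition~\ref{known}(3) to $\{y',\bar w\}$, $\{z',\bar v\}$, $\{x',\bar u\}$.

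\medskip\noindent\emph{Case 3: $1\le c\le n-3$ and all singles have the same parity, say even.}
All terminals in $H^1$ are odd, so $x'$ is not a terminal when $x\in H^0$ is odd. Choose a single $u$, if possible such that $u'$ is not a terminal. For each other single $w$ choose $x_w\in H^0$ with $x_w'$ adjacent to $\bar w$, so that the vertices $x_w$ are distinct and are not terminals. As $H^0$ has $n-1-c$ odd terminals, there are at least two choices each time, and for $n=5$ we can avoid creating a copy of $C_2$.

Connect the inner pairs and the pairs $\{w,x_w\}$ in $H^0$. Let $P=(\dots,y,a,u,b,\dots)$ be the path through $u$, read from its even end. If $P$ starts at a single, cut the edge $au$. This leaves $c\le n-3$ residual odd pairs, and induction applies. So let $P$ join an inner pair. The residual pair-set will then include the $c-1$ edges $\{x_w',\bar w\}$.

If $u'$ is a terminal, then by the choice of $u$ every terminal in $H^1$ has the form $w'$ for a single $w$. Hence $y'$ is not a terminal. Cut $ya$ and $ub$, which adds the residual odd pairs $\{y',b'\}$ and $\{a',\bar u\}$. There are $c+1\le n-2$ residual pairs, and if there are three then one is an edge. So induction applies.

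If $u'$ is not a terminal, cut $au$ and $ub$, which adds $\{a',b'\}$ and $\{u',\bar u\}$. For $c\le2$, Proposition~\ref{known}(3) applies. For $c=3$ we have $n\ge6$. The two residual edges are disjoint subcubes, so they lie in opposite halves $G,G^*$ of $H^1$. We may assume that $G^*$ contains at most two of $a',b',u',\bar u$. For each such vertex $p$, choose an edge $qq^*$ containing no current terminal, where $q^*\in G^*$, and $q\in G$ has the parity of $p$. Replace $p$ by $q$ in its pair and add the odd pair $\{p,q^*\}$. This is possible because there are $2^{n-3}\ge8$ candidate edges, and the terminals in each of $G,G^*$ exclude at most two. Now Proposition~\ref{known}(3) applies in $G$. Induction applies in $G^*$, which has at most three odd pairs, one of them an edge.
\end{proof}

\begin{lemma}\label{five}
If $n=5$, then $A$ is connectable.
\end{lemma}

\begin{proof}
By Corollary~\ref{normal} and Lemmas~\ref{copy} and~\ref{sparse}, we may assume that $A$ is normal, that every $c_i\ge3$, and that the $i$-singles have equal parity whenever $c_i=3$.

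Suppose that $c_i=3$, with even singles $u,v,w$ and fourth pair $\{p,q\}$. After renaming the singles, some $j$ has $u(j)=v(j)\ne w(j)$. The pair $\{p,q\}$ crosses $j$, since otherwise the $j$-singles would be $u,v,\bar w$ or $\bar u,\bar v,w$. So $j$ splits $H_i^0$ into $3$-cubes $G\ni u,v,p$ and $G^*\ni w,q$, say. Apply Lemma~\ref{free} in $G$, forbidding the neighbor of $w$ as the end of the path from $p$. Prolong this path by one edge into $G^*$, and the other two into $H_i^1$, where by parity they hit no terminal. Three odd vertices $x\in G^*$ are still unused. Replacing $\{w,\bar w\}$ by $\{w,x\}$ and $\{x',\bar w\}$ leaves two odd pairs in $G^*$ and three in $H_i^1$. The latter form a copy of $C_2$ for at most one $x$, so $A$ is connectable.

It remains to treat four antipodal pairs. Each coordinate partitions the four even terminals, either \emph{evenly} ($4+0$ or $2+2$) or \emph{oddly} ($3+1$). The number of coordinates that do so oddly is even. Call the coordinates of the more frequent kind \emph{major}. Their partitions are not all equal. Otherwise there would be just one even partition and at most two odd ones. Two of the even terminals would then agree in all coordinates of the odd kind and differ in all coordinates of the even kind, whose number is odd.

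Let $e,i,j$ be distinct major coordinates such that the partitions of $i$ and $j$ differ from that of $e$. Each quadrant in \eqref{twist} then contains two terminals, and we glue as in the proof of Lemma~\ref{glue}. A pair $\{s,t\}$ with $s(e)=0$ needs an edge of direction $e$ whose vertices $x$ have $x(j)=s(j)$ and $x(i)=t(i)$. Two such edges have the required parity, and at most one other pair competes for them. So it suffices that these two edges contain no terminal of $A$. This holds by parity if the partition of $e$ is $4+0$. It also holds if $i$ and $j$ have the same partition, for then every terminal $x$ has $x(i)+x(j)\equiv s(i)+s(j)\pmod 2$.

Hence we may assume that the major partitions are distinct and that none is $4+0$. Either they are the four odd partitions, and by parity the fifth partition is $4+0$; or they are the three partitions $2+2$, and by parity the other two are equal. Each alternative determines $A$ up to isomorphism, and the two columns below connect these two pair-sets.
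\[
\begin{array}{l@{\qquad}l}
(1,\es,5,45,245,25,235,2345)&(45,5,15,125,25,235,35,135,1235,123)\\
(2,12,123,13,134,1234,12345,1345)&(12,1,14,124,1234,134,1345,345)\\
(3,23,234,24,124,14,145,1245)&(13,3,34,4,\es,2,24,245)\\
(4,34,345,35,135,15,125,1235)&(23,234,2345,12345,1245,145)
\end{array}
\]
\end{proof}

\begin{lemma}\label{six}
If $n=6$, $A$ is normal and $c_i\ge4$ for all $i$, then $A$ is connectable.
\end{lemma}

\begin{proof}
Suppose not, so that \eqref{dense} holds. Each of the five pairs fails to cross an odd number of coordinates, and each coordinate is crossed by all pairs but at most one. So we may assume that the terminals of pair $i$ partition $[6]\setminus\{i\}$ for $i\in[5]$, and then $K=\{6\}$. Call a pair \emph{trivial} if it has $\es$ or $\{6\}$ as a terminal. There are $t\ge3$ nontrivial pairs.

By Lemma~\ref{quadrant}(2), no two pairs separate the same two elements of $[5]$. Hence for $i\ne j$, one of the pairs $i,j$ has the whole triple $[5]\setminus\{i,j\}$ in one terminal. A nontrivial pair does this for at most one triple, so $\binom t2\le t$. Thus $t=3$, and equality holds. If the nontrivial pairs are $1,2,3$, it follows that pair $i$ separates $j$ and $l$ whenever $\{i,j,l\}=[3]$.

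For $l\in[3]$, the $l$-singles are $\es$, $\{6\}$ and two terminals of nontrivial pairs. By Lemma~\ref{quadrant}(1), the last two have the same sixth coordinate $\tau_l$. The two terminals of pair $i$ are a $j$-single and an $l$-single, and they differ in coordinate $6$. So $\tau_1,\tau_2,\tau_3\in\{0,1\}$ are pairwise distinct, which is impossible.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{four} and Lemma~\ref{five} give the induction step for $n=4$ and $n=5$. For $n\ge6$ we may assume by Corollary~\ref{normal} that $A$ is normal. If some $c_i\le3$, apply Lemma~\ref{sparse}. Otherwise apply Lemma~\ref{six} if $n=6$, and Proposition~\ref{step} if $n\ge7$.
\end{proof}

\end{document}
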